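\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ricci}{Ricci}
\DeclareMathOperator{\MCV}{MCV}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mass}{\mathbf{M}}

\title{A short proof of the conformal width--volume inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian $n$-manifold of volume $V$, conformal to a manifold of volume $V_0$ with $\Ricci\geq-(n-1)$. Glynn-Adey and Liokumovich proved that the width of $M$ is at most $C(n)\max\{1,V_0^{1/n}\}V^{\frac{n-1}{n}}$, and deduced that $M$ contains a minimal hypersurface obeying the same bound. We give a short proof of the width inequality, using only volume comparison, the coarea formula and basic properties of perimeter. We cut $M$ along metric spheres infinitely many times and list the pieces in lexicographic order. No sweep-out of a small domain ever has to be constructed.

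The same construction gives Z.~Wang's conformal upper bound for all the higher parametric widths.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

By the min-max theory of Pitts \cite{Pitts} and Schoen and Simon \cite{SS}, every closed Riemannian manifold of dimension $n\geq3$ contains a closed minimal hypersurface, which is smooth if $n\leq7$. Glynn-Adey and Liokumovich \cite{GL} estimated its volume within a conformal class. The purpose of this paper is to give a simpler proof of their theorem. Throughout, $M$ is closed and connected, and has dimension $n\geq2$.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{thm:hypersurface}
Let $n\geq3$ and $a\geq0$, and let $M$ be conformal to a manifold $M_0$ with $\Ricci(M_0)\geq-(n-1)a^2$. Then $M$ contains a closed embedded minimal hypersurface of volume at most
\[
C(n)\max\{1,\,a\Vol(M_0)^{\frac1n}\}\Vol(M)^{\frac{n-1}{n}}.
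\]
It is smooth if $n\leq7$, and otherwise its singular set has dimension at most $n-8$.
\end{theorem}

The substance of this result is an estimate for the width $\W(M)$, whose definition is recalled in Section~\ref{sec:width}. The estimate involves an invariant due to Hassannezhad \cite{Has}.

\begin{definition}
The \emph{min-conformal volume} $\MCV(M)$ of $M=(M,g)$ is the infimum of $\Vol(M,g_0)$ over the metrics $g_0$ conformal to $g$ with $\Ricci(g_0)\geq-(n-1)g_0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{GL}}]\label{thm:main}
Every closed Riemannian $n$-manifold satisfies
\[
\W(M)\leq C(n)\max\{1,\MCV(M)^{\frac1n}\}\Vol(M)^{\frac{n-1}{n}}.
\]
\end{theorem}

\begin{corollary}\label{cor:ricci}
If $M$ is conformal to $M_0$ and $\Ricci(M_0)\geq-(n-1)a^2$ with $a\geq0$, then
\[
\W(M)\leq C(n)\max\{1,\,a\Vol(M_0)^{\frac1n}\}\Vol(M)^{\frac{n-1}{n}}.
\]
\end{corollary}

The sweep-out that proves Theorem~\ref{thm:main} also controls the $p$-parametric widths $\W^p(M)$. We obtain in this way a short proof of the main result of \cite{Wang}.

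\begin{theorem}[{\cite[Theorem 1.1]{Wang}}]\label{thm:parametric}
For every integer $p\geq1$,
\[
\W^p(M)\leq C(n)\max\{p^{\frac1n},\MCV(M)^{\frac1n}\}\Vol(M)^{\frac{n-1}{n}}.
\]
\end{theorem}

For $\Ricci\geq0$ this is the estimate from which \cite{GL} derives an effective form of the theorem of Marques and Neves \cite{MN} on infinitely many minimal hypersurfaces.

\subsection{Previous work}

Width--volume inequalities were proved by Guth \cite{Guth07} for Euclidean domains and by Balacheff and Sabourau \cite{BS} for surfaces. Independently of \cite{GL}, Sabourau \cite{Sab} treated manifolds with $\Ricci\geq0$. The method of \cite{BS}, followed in \cite{GL,Sab,LZ}, is to cut a domain into two parts of comparable volume, sweep out each part by induction, and merge the two sweep-outs. The same recursion is used to bound the cutwidth of graphs \cite{LR}.

The earlier proofs of Theorem~\ref{thm:main} and its special cases have two main ingredients. The first is the balanced cut. In \cite{GL,Sab} it comes from a lemma of Colbois and Maerten \cite{CM} on extremal unions of balls. The second is the base of the induction, which is delicate because a domain of small volume may be long and complicated. In \cite[\S4]{GL} such domains are swept out using almost Euclidean charts, almost minimizing fillings and the Federer--Fleming isoperimetric inequality. The version of that argument in \cite{Wang} uses free boundary minimizers and a monotonicity formula. Sabourau instead builds a fine cell structure and deforms every cut into its skeleton.

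We keep the recursion but need neither ingredient. First, we cut a domain into \emph{any finite number} of parts and ask only for an upper bound on their volumes. The spheres centered at the points of a net achieve this. Second, \emph{we never stop cutting}. The sweep-out appears as a limit, its area is controlled by lower semicontinuity of perimeter, and there is no base case. The resulting cycles are boundaries of sets of finite perimeter. This suffices for the width and for min-max theory, but it does not give a PL Morse function as \cite{Sab} does.

Several ideas in the proof come from elsewhere. Working at the scale where the volume begins to concentrate goes back to Korevaar \cite{Kor}. It was combined with the length--area method in \cite[\S3]{GL}. The closest precedent for Lemma~\ref{lem:spheres} is the decomposition along spheres of bounded overlap in \cite[\S3]{Wang}. That paper also sums areas over a tree of cuts, but it takes Theorem~\ref{thm:main} as an input. Nested sweep-outs parametrized by volume, and limits of them, are used by Chodosh, Liokumovich and Spolaor \cite{CLS} for a different purpose. The passage from one parameter to $p$ parameters by polynomials is due to Gromov \cite{Gro} and Guth \cite{Guth09}.

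\subsection{Plan of the paper}

In Section~\ref{sec:width} we turn an infinite sequence of subdivisions into a sweep-out. In Section~\ref{sec:iso} we construct the subdivisions. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by summing a geometric series. In Section~\ref{sec:hyp} we deduce Theorems~\ref{thm:hypersurface} and~\ref{thm:parametric}.

\section{Width of Riemannian manifolds}\label{sec:width}

Put $V=\Vol(M)$ and $\alpha=\frac{n-1}{n}$, and let $\Vol_{n-1}$ denote $(n-1)$-dimensional Hausdorff measure. Let $Z_{n-1}(M)$ be the space of flat $(n-1)$-cycles mod $2$ with the flat topology, and let $\mass$ denote mass.

\begin{definition}
A \emph{sweep-out} of $M$ is a loop $\Phi$ in $Z_{n-1}(M)$ that Almgren's isomorphism \cite{Alm} sends to the fundamental class in $H_n(M;\Z_2)$. The \emph{width} $\W(M)$ is the infimum of $\sup_t\mass(\Phi(t))$ over all sweep-outs.
\end{definition}

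For a Borel set $E\subset M$ we write $\partial E$ for the topological boundary, $P(E;O)$ for the perimeter in an open set $O$, and $P(E)=P(E;M)$. If $P(E)<\infty$, then $E$ bounds a cycle $\partial[E]\in Z_{n-1}(M)$ whose mass in $O$ is $P(E;O)$. Convergence of sets in $L^1$ means that the volume of the symmetric difference tends to zero. It implies flat convergence of the boundary cycles. We use three standard facts; for the first two see \cite[\S\S3.3, 3.5]{AFP}.
\begin{enumerate}
\item[(P1)] If $\Vol_{n-1}(\partial E)<\infty$, then $P(E;O)\leq\Vol_{n-1}(O\cap\partial E)$.
\item[(P2)] If $E^k\to E$ in $L^1$, then $P(E;O)\leq\liminf_k P(E^k;O)$.
\item[(P3)] If $E_t$ is an $L^1$-continuous path of sets of finite perimeter from a set to its complement, then $t\mapsto\partial[E_t]$ is a sweep-out.
\end{enumerate}
Fact (P3) follows from the definition of Almgren's map, which adds up the small fillings between consecutive cycles for a fine partition $\{t_i\}$ of the parameter interval. These fillings are the sets $E_{t_{i-1}}\triangle E_{t_i}$, and their sum mod $2$ telescopes to $[M]$.

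\begin{definition}
A \emph{subdivision} of a non-empty open set $U\subset M$ is a finite ordered list of disjoint non-empty open subsets $U_1,\dots,U_m$ of $U$, called its \emph{children}, such that the \emph{wall}
\[
S(U)=U\setminus(U_1\cup\dots\cup U_m)
\]
has finite $(n-1)$-volume. A \emph{tree of subdivisions} is obtained by subdividing $M$, then each child of $M$, then each of their children, and so on indefinitely. The sets obtained after $k$ steps are the \emph{pieces of generation $k$}. A \emph{branch} is a sequence $M=A_0\supset A_1\supset\cdots$ in which each $A_{k+1}$ is a child of $A_k$.
\end{definition}

\begin{proposition}\label{prop:tree}
Consider a tree of subdivisions of $M$ such that along every branch
\[
\Vol(A_k)\to0\qquad\text{and}\qquad\sum_{k\geq0}\Vol_{n-1}(S(A_k))\leq L<\infty.
\]
Then $\W(M)\leq L$. More precisely, there is an increasing family of open sets $E_t$, $0\leq t\leq V$, with $E_0=\emptyset$, $E_V=M$ and $\Vol(E_t)=t$, such that for each $t<V$ and each open $O\subset M$,
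\begin{equation}\label{eq:local}
P(E_t;O)\leq\Vol_{n-1}(O\cap\Gamma_t),
\end{equation}
where $\Gamma_t=\bigcup_k S(A_k)$ is the union of the walls along one branch, depending on $t$.
\end{proposition}

\begin{proof}
We give each piece $U$ a half-open interval $I(U)$ of length $\Vol(U)$. Set $I(M)=[0,V)$. If $U$ has children $U_1,\dots,U_m$, split $I(U)$ into consecutive intervals $I(U_1),\dots,I(U_m)$. This is possible because the wall has zero $n$-volume. Define
\[
E_t=\bigcup\,\{U: U\text{ is a piece with }I(U)\subset[0,t)\}.
\]
This family is increasing, with $E_0=\emptyset$ and $E_V=M$.

Fix $t<V$. The pieces whose intervals contain $t$ form a branch $A_0\supset A_1\supset\cdots$. If $I(U)\subset[0,t)$, then $U$ is or descends from a child of some $A_j$ that precedes $A_{j+1}$. Hence $E_t$ is the increasing union of the sets
\[
E_t^k=\bigcup_{j<k}\ \bigcup\,\{\text{children of $A_j$ that precede $A_{j+1}$}\}.
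\]
The volume of $E_t^k$ is the left endpoint of $I(A_k)$, which tends to $t$. So $\Vol(E_t)=t$ and $E^k_t\to E_t$ in $L^1$.

The children of a piece $U$ are open and disjoint, so the boundary of one of them meets none of them. It therefore lies in $\partial U\cup S(U)$. Since $\partial M=\emptyset$, induction on $j$ shows that the boundary of every child of $A_j$ lies in $S(A_0)\cup\dots\cup S(A_j)$. The set $E^k_t$ is a finite union of such children, so
\begin{equation}\label{eq:boundary}
\partial E_t^k\subset\Gamma_t\qquad\text{for all }k.
\end{equation}
Now (P1) and (P2) give \eqref{eq:local}, and in particular $P(E_t)\leq L$. Finally, $\Vol(E_t\triangle E_s)=|t-s|$, so $t\mapsto\partial[E_t]$ is a sweep-out by (P3).
\end{proof}

\section{Isoperimetric subdivisions}\label{sec:iso}

Let the metric of $M$ be $g=\phi^2g_0$, where $\Ricci(g_0)\geq-(n-1)g_0$. We write $d^0$, $\Vol^0$ and $B^0(x,r)$ for distance, volume and open balls with respect to $g_0$, and we put $N^0_r(X)=\bigcup_{x\in X}B^0(x,r)$. Quantities without a superscript refer to $g$.

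Let $v(s)$ be the volume of a ball of radius $s$ in hyperbolic $n$-space, and let $\omega_n$ be the volume of the Euclidean unit ball. Then $\omega_ns^n\leq v(s)\leq\omega_ns^ne^{ns}$. The Bishop--Gromov theorem says that $\Vol^0(B^0(x,s))/v(s)$ is at most $1$ and is non-increasing in $s$.

\begin{lemma}\label{lem:spheres}
Let $U\subset M$ be a non-empty open set, let $X\subset M$, and let $0<r\leq1$. Then $U$ has a subdivision in which every child either lies in a $g_0$-ball of radius $r$ or is disjoint from $X$, and
\[
\Vol_{n-1}(S(U))\leq\frac{c_1}{r}\,\Vol^0\big(U\cap N_r^0(X)\big)^{\frac1n}\Vol(U)^{\alpha},\qquad c_1=c_1(n).
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be a maximal set of points of $X$ at mutual $g_0$-distances at least $r/2$. The balls $B^0(x_i,r/2)$ cover $X$, and the balls $B^0(x_i,r/4)$ are disjoint. If a point $z$ lies in $B_i=B^0(x_i,r)$, then
\[
B^0(x_i,r/4)\subset B^0(z,5r/4)\subset B^0(x_i,9r/4).
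\]
By Bishop--Gromov, the first ball fills at least the fraction $v(r/4)/v(9r/4)\geq(9e^3)^{-n}$ of the $g_0$-volume of the second. So each point lies in at most $K=(9e^3)^n$ of the balls $B_i$.

The Lipschitz function $d_i=d^0(x_i,\cdot)$ has $|\nabla d_i|\leq\phi^{-1}$ almost everywhere. By the coarea formula there is a radius $r_i\in(r/2,r)$ with
\[
\Vol_{n-1}\big(U\cap\{d_i=r_i\}\big)\leq\frac2r\int_{U\cap B_i}\phi^{-1}\,d\!\Vol .
\]
Take as children the non-empty sets among
\[
U\cap\{d_i<r_i\}\cap\bigcap_{j<i}\{d_j>r_j\}\quad(1\leq i\leq m)\qquad\text{and}\qquad U\cap\bigcap_{j\leq m}\{d_j>r_j\}.
\]
They are open and disjoint. The $i$-th set lies in $B_i$, and the last set misses $X$. The wall lies in the union of the sets $U\cap\{d_i=r_i\}$. Put $Y=U\cap N_r^0(X)$. Summing over $i$, and using H\"older's inequality and $\phi^{-n}\,d\!\Vol=d\!\Vol^0$, we get
\[
\Vol_{n-1}(S(U))\leq\frac{2K}{r}\int_Y\phi^{-1}\,d\!\Vol\leq\frac{2K}{r}\Vol^0(Y)^{\frac1n}\Vol(Y)^{\alpha}.\qedhere
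\]
\end{proof}

\begin{lemma}\label{lem:halving}
Let $U$ be a non-empty open subset of a $g_0$-ball of radius $1$. Then $U$ has a subdivision in which every child has volume at most $\frac12\Vol(U)$, and
\[
\Vol_{n-1}(S(U))\leq c_2\Vol(U)^\alpha,\qquad c_2=c_2(n).
\]
\end{lemma}

\begin{proof}
Call a set $X$ \emph{heavy} if $\Vol(U\cap X)>\frac12\Vol(U)$. Some $g_0$-ball of radius $1$ is heavy, and sufficiently small balls are not, because $\phi$ is bounded. So there is $r\in\{\frac12,\frac14,\dots\}$ such that some ball $X=B^0(x,2r)$ is heavy and no $g_0$-ball of radius $r$ is heavy.

Apply Lemma~\ref{lem:spheres} with this $X$ and $r$. A child contained in a ball of radius $r$ has at most half the volume of $U$, since that ball is not heavy. A child disjoint from $X$ has less than half, since $X$ is heavy. Finally, $N^0_r(X)\subset B^0(x,3r)$, so
\[
\frac1r\Vol^0\big(N^0_r(X)\big)^{\frac1n}\leq\frac{v(3r)^{1/n}}{r}\leq3e^{3/2}\omega_n^{1/n}.\qedhere
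\]
\end{proof}

\section{Proof of the width inequality}\label{sec:proof}

\begin{theorem}\label{thm:width}
Let $g_0$ be conformal to $g$, with $\Ricci(g_0)\geq-(n-1)g_0$ and total volume $V_0$. Then
\[
\W(M)\leq\big(c_1V_0^{\frac1n}+4c_2\big)V^{\alpha}.
\]
\end{theorem}

\begin{proof}
Subdivide $M$ by Lemma~\ref{lem:spheres} with $U=X=M$ and $r=1$. Every child lies in a $g_0$-ball of radius $1$, so we may use Lemma~\ref{lem:halving} for all later subdivisions. Along any branch of the resulting tree we have $\Vol(A_k)\leq2^{1-k}V$ for $k\geq1$. Since $\alpha\geq\frac12$,
\[
\sum_{k\geq0}\Vol_{n-1}(S(A_k))\leq c_1V_0^{\frac1n}V^\alpha+c_2\sum_{k\geq1}(2^{1-k}V)^\alpha\leq\big(c_1V_0^{\frac1n}+4c_2\big)V^\alpha.
\]
Apply Proposition~\ref{prop:tree}.
\end{proof}

Taking the infimum over $g_0$ proves Theorem~\ref{thm:main}. For Corollary~\ref{cor:ricci}, multiply the metric of $M_0$ by $b^2$, where $b=\max\{a,\Vol(M_0)^{-1/n}\}$. The rescaled metric has $\Ricci\geq-(n-1)$, and
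\begin{equation}\label{eq:rescale}
V_0^{\frac1n}=\max\{1,\,a\Vol(M_0)^{\frac1n}\}.
\end{equation}

\begin{remark}
The tree may start from any non-empty open set $\Omega\subset M$ with $\Vol_{n-1}(\partial\Omega)<\infty$. The only change is that \eqref{eq:boundary} becomes $\partial E^k_t\subset\partial\Omega\cup\Gamma_t$. The sets $E_t$ then run from $\emptyset$ to $\Omega$ and satisfy
\[
P(E_t)\leq\big(c_1\Vol^0(\Omega)^{\frac1n}+4c_2\big)\Vol(\Omega)^\alpha+\Vol_{n-1}(\partial\Omega).
\]
This is the version for domains, \cite[Theorem 5.1]{GL}, with coefficient $1$ instead of $3$ in the boundary term.
\end{remark}

\section{Volumes of hypersurfaces}\label{sec:hyp}

In this section $E_t$ is the family constructed in the proof of Theorem~\ref{thm:width}. A family of cycles has \emph{no concentration of mass} if the mass of its members in balls of radius $\rho$ tends to zero uniformly as $\rho\to0$. As in \cite{GL}, we pass from sweep-outs to minimal hypersurfaces by the min-max theorem. The following form of it combines \cite{Pitts,SS} with the interpolation results of Marques and Neves; see \cite{MN} for $n\leq7$ and \cite[\S3.2]{Li} for all dimensions.

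\begin{theorem}[Almgren--Pitts, Schoen--Simon]\label{thm:minmax}
Let $n\geq3$, and let $\Phi$ be a sweep-out of $M$ with no concentration of mass. Then $M$ contains a non-empty closed embedded minimal hypersurface of volume at most $\sup_t\mass(\Phi(t))$. It is smooth outside a set of dimension at most $n-8$, which is empty if $n\leq7$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}]
Rescale $M_0$ so that \eqref{eq:rescale} holds. It remains to check that the family $\partial[E_t]$ has no concentration of mass. Let $T_k$ be the union of the finitely many walls of pieces of generation at most $k$. By \eqref{eq:local}, for all $t$ and $x$,
\[
P\big(E_t;B(x,\rho)\big)\leq\Vol_{n-1}\big(T_k\cap B(x,\rho)\big)+4c_2(2^{-k}V)^\alpha.
\]
The restriction of $\Vol_{n-1}$ to $T_k$ is a finite measure without atoms on a compact space. So for fixed $k$ the first term tends to zero uniformly in $x$ as $\rho\to0$. The second term is arbitrarily small for large $k$.
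\end{proof}

We turn to the parametric widths. The component of the zero cycle in $Z_{n-1}(M)$ is weakly homotopy equivalent to $\RP^\infty$ \cite{Alm}. Let $\lambda$ generate its first cohomology with $\Z_2$ coefficients, so that $\lambda$ is non-zero exactly on those loops that are sweep-outs. Then $\W^p(M)$ is the infimum of $\sup\mass(\Phi)$ over continuous maps $\Phi$ from a finite complex to this component that satisfy $\Phi^*\lambda^p\neq0$ and have no concentration of mass.

\begin{proof}[Proof of Theorem~\ref{thm:parametric}]
Let $f(x)=\inf\{t:x\in E_t\}$. Since $\Vol(E_t)=t$, the level sets of $f$ have volume zero, and $E_t=\{f<t\}$ up to a null set. For a non-zero real polynomial $q$ of degree at most $p$, put $\Omega_q=\{q\circ f<0\}$. We have $q\circ f\neq0$ almost everywhere. Hence $\Omega_q$ depends $L^1$-continuously on $q$, by dominated convergence, and $\Omega_{-q}$ is the complement of $\Omega_q$ up to a null set.

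Let $t_1,\dots,t_l$, with $l\leq p$, be the points of $(0,V)$ at which $q$ changes sign. Up to a null set, $\Omega_q$ or its complement equals $E_{t_1}\triangle\cdots\triangle E_{t_l}$. Thus
\[
\Phi([q])=\partial[\Omega_q]=\partial[E_{t_1}]+\dots+\partial[E_{t_l}]
\]
defines a continuous map $\Phi:\RP^p\to Z_{n-1}(M)$ with no concentration of mass. By (P3), a path from $q$ to $-q$ gives a sweep-out. So $\Phi^*\lambda$ generates $H^1(\RP^p;\Z_2)$, and $\Phi^*\lambda^p\neq0$.

By \eqref{eq:boundary}, the boundary of $E^k_{t_1}\triangle\cdots\triangle E^k_{t_l}$ lies in $\Gamma_{t_1}\cup\dots\cup\Gamma_{t_l}$. Letting $k\to\infty$ and using (P1) and (P2), we get
\[
\mass(\Phi([q]))\leq\Vol_{n-1}(\Gamma_{t_1}\cup\dots\cup\Gamma_{t_l}).
\]
For $j\geq0$, consider the pieces of positive generation on these $l$ branches whose volume lies in $(2^{-j-1}V,2^{-j}V]$. Each subdivision after the first at least halves volume, so none of these pieces descends from another. Hence they are disjoint, and each branch contains at most one of them. There are therefore at most $\min\{2^{j+1},p\}$ such pieces. Adding the areas of their walls and of $S(M)$ gives
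\[
\mass(\Phi([q]))\leq\Big(c_1V_0^{\frac1n}+c_2\sum_{2^j\leq p}2^{j+1}2^{-j\alpha}+c_2\sum_{2^j>p}p\,2^{-j\alpha}\Big)V^\alpha
\leq\big(c_1V_0^{\frac1n}+C(n)p^{\frac1n}\big)V^\alpha.
\]
Now take the infimum over $g_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} F.~J. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology \textbf{1} (1962), 257--299.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BS} F.~Balacheff and S.~Sabourau, \emph{Diastolic and isoperimetric inequalities on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 579--605.

\bibitem{CLS} O.~Chodosh, Y.~Liokumovich and L.~Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, Ars Inven. Anal. (2022); arXiv:2007.11560.

\bibitem{CM} B.~Colbois and D.~Maerten, \emph{Eigenvalues estimate for the Neumann problem of a bounded domain}, J. Geom. Anal. \textbf{18} (2008), 1022--1032.

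\bibitem{GL} P.~Glynn-Adey and Y.~Liokumovich, \emph{Width, Ricci curvature, and minimal hypersurfaces}, J. Differential Geom. \textbf{105} (2017), 33--54; arXiv:1408.3656.

\bibitem{Gro} M.~Gromov, \emph{Dimension, non-linear spectra and width}, in Geometric aspects of functional analysis, Lecture Notes in Math. \textbf{1317}, Springer, 1988, 132--184.

\bibitem{Guth07} L.~Guth, \emph{The width-volume inequality}, Geom. Funct. Anal. \textbf{17} (2007), 1139--1179.

\bibitem{Guth09} L.~Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem{Has} A.~Hassannezhad, \emph{Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem}, J. Funct. Anal. \textbf{261} (2011), 3419--3436.

\bibitem{Kor} N.~Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. \textbf{37} (1993), 73--93.

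\bibitem{LR} T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM \textbf{46} (1999), 787--832.

\bibitem{Li} Y.~Li, \emph{Existence of infinitely many minimal hypersurfaces in higher-dimensional closed manifolds with generic metrics}, J. Differential Geom. \textbf{124} (2023); arXiv:1901.08440.

\bibitem{LZ} Y.~Liokumovich and X.~Zhou, \emph{Sweeping out 3-manifold of positive Ricci curvature by short 1-cycles via estimates of min-max surfaces}, Int. Math. Res. Not. (2018); arXiv:1510.02896.

\bibitem{MN} F.~C. Marques and A.~Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. \textbf{209} (2017), 577--616.

\bibitem{Pitts} J.~Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes \textbf{27}, Princeton University Press, 1981.

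\bibitem{Sab} S.~Sabourau, \emph{Volume of minimal hypersurfaces in manifolds with nonnegative Ricci curvature}, J. Reine Angew. Math. \textbf{731} (2017), 1--19; arXiv:1408.4470.

\bibitem{SS} R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem{Wang} Z.~Wang, \emph{Conformal upper bounds for the volume spectrum}, Geom. Funct. Anal. \textbf{31} (2021); arXiv:2101.01206.

\end{thebibliography}

\end{document}
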